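\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\nP}{\mathbf{P}}
\newcommand{\nA}{\mathbf{A}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sW}{\mathscr{W}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\title[K-polystability of secant varieties]{A short proof of the K-polystability of\\ secant varieties of rational normal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

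\begin{document}

\begin{abstract}
Kim, Park and Won proved that the first secant variety of a rational normal curve of degree $d\geq 3$ is K-polystable. We deduce this from Zhuang's equivariant criterion by inversion of adjunction and a dimension count on $\nP^1\times\nP^1$. The resulting estimate is sharp. We also give a direct construction of an anticanonical polar cylinder. In a separate section we iterate the argument and prove their conjecture on higher secant varieties.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Ein--Niu--Park \cite[Theorem 1.1]{ENP}, the secant varieties of a rational normal curve are Fano varieties with log terminal singularities. One may therefore ask whether they carry K\"ahler--Einstein metrics. All varieties in this paper are complex. Let
$$
C\subseteq\Sigma\subseteq\nP^d
$$
be a rational normal curve of degree $d\geq3$ and its \emph{first secant variety}, the threefold swept out by the secant and tangent lines of $C$. The group $G:=\PGL(2,\C)$ acts on $\nP^d$ and preserves $C$ and $\Sigma$.

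\medskip

Our main purpose is to give a short proof of the following theorem of Kim--Park--Won \cite[Theorem 1.1]{KPW}.

\begin{theorem}\label{thm:main1}
For every $d\geq3$, the threefold $\Sigma$ is K-polystable. In particular, it has a weak K\"ahler--Einstein metric.
\end{theorem}

The only earlier proof known to us is the original one. Like that proof, ours starts from Zhuang's criterion \cite{Zhuang}, which reduces the theorem to the inequality $S_\Sigma(F)<A_\Sigma(F)$ for $G$-invariant prime divisors $F$ over $\Sigma$, and it uses the standard resolution $B\to\Sigma$. Kim--Park--Won go on to determine $\Aut(\Sigma)$ and its orbits. They blow up $B$ twice to compute the log canonical threshold of the tangent surface, and they control the other anticanonical divisors by a case analysis. They then combine these bounds by a variant of a volume estimate of Fujita, which yields $S_\Sigma(F)\leq\frac{d+1}{d+2}A_\Sigma(F)$.

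\medskip

None of these steps is needed here. The exceptional divisor of $B\to\Sigma$ is $Z=\nP^1\times\nP^1$, and the center on $B$ of every invariant $F$ contains the diagonal $\Delta\subseteq Z$. Inversion of adjunction bounds the order of a section along $F$ by a linear function of its orders along $Z$ and $\Delta$. The sections with given orders along $Z$ and $\Delta$ are counted by a line bundle on $\Delta=\nP^1$. Averaging over a triangle, we obtain
\begin{equation}\label{eq:star}\tag{$\bigstar$}
S_\Sigma(F)\leq\frac{5d-6}{8(d-1)}A_\Sigma(F)<\frac58A_\Sigma(F)
\end{equation}
for all invariant $F$ at once. The first inequality is an equality for $F=Z$.

\medskip

The idea of estimating $S$-invariants by adjunction along a flag is due to Abban--Zhuang \cite{AZ}, and the count is the usual one for Okounkov bodies \cite{LM}. We prove directly the little that we need from these theories. Localizing at a unique closed orbit is also a known device; see for instance \cite[\S3.4]{LW}. Smooth Fano threefolds with an action of $\operatorname{SL}(2,\C)$ were treated by Rogers \cite{Rogers}.

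\medskip

Next, we consider the second result of \cite{KPW}. A \emph{$(-K_X)$-polar cylinder} in a Fano variety $X$ is an open set $X\setminus\Supp D\cong\nA^1\times V$, where $V$ is an affine variety and $D\sim_\Q-K_X$ is effective. The complement of an osculating hyperplane of $C$ turns out to be one.

\begin{theorem}[{\cite[Theorem 1.2]{KPW}}]\label{thm:main2}
For every $d\geq3$, the threefold $\Sigma$ contains a $(-K_\Sigma)$-polar cylinder, and $\mathbf{G}_a$ acts effectively on its affine cone in $\nA^{d+1}$.
\end{theorem}

Finally, let $\Sigma_k\subseteq\nP^d$ be the \emph{$k$-th secant variety}, swept out by the $k$-planes spanned by divisors of degree $k+1$ on $C$. Its singularity along $C$ is the cone over a smaller secant variety, so the adjunction can be repeated. This proves \cite[Conjecture 1.3]{KPW}, which to our knowledge was open.

\begin{theorem}\label{thm:main3}
If $k\geq1$ and $d\geq2k+1$, then $\Sigma_k$ is K-polystable and contains a $(-K_{\Sigma_k})$-polar cylinder.
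\end{theorem}

Section \ref{sec:secvar} recalls the resolution of $\Sigma$, and Section \ref{sec:K} proves Theorem \ref{thm:main1}. That proof uses nothing from the later sections. Theorems \ref{thm:main2} and \ref{thm:main3} are proved in Sections \ref{sec:cyl} and \ref{sec:higher}.

\section{Secant Varieties}\label{sec:secvar}

We recall the classical resolution of $\Sigma$; see \cite{Bertram} and \cite[Section 3]{ENP}. Put $e:=d-2$. Let $\sigma\colon\nP^1\times\nP^1\to\nP^2$ be the quotient by the exchange of the factors, and let $E:=\sigma_*\sO(0,d)$. This bundle has rank two and determinant $\sO_{\nP^2}(d-1)$. The smooth threefold $B:=\nP(E)$ parametrizes the pairs consisting of a degree two divisor on $C$ and a point of the line that it spans. It has two $G$-equivariant projections
$$
\nP^2\xleftarrow{\ \pi\ }B\xrightarrow{\ \beta\ }\Sigma .
$$
The map $\beta$ is an isomorphism over $\Sigma\setminus C$. The surface $Z:=\beta^{-1}(C)$ is $\nP^1\times\nP^1$ with the diagonal action of $G$. On $Z$, the map $\pi$ is $\sigma$ and the map $\beta$ is the second projection. We denote the diagonal of $Z$ by $\Delta$.

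\medskip

Write $H$ for the hyperplane class on $\Sigma$ and for its pullback to $B$, and write $L$ for the pullback of a line in $\nP^2$. Then $H|_Z$ and $L|_Z$ have types $(0,d)$ and $(1,1)$. By \cite[Propositions 3.15 and 5.11]{ENP} and the formula for the canonical class of a projective bundle,
\begin{equation}\label{eq:classes}
Z\sim2H-eL,\qquad K_B+Z\sim-2L,\qquad H^3=\frac{e(d-1)}2 .
\end{equation}
For a prime divisor $F$ over a variety $X$, let $c_X(F)$ be its center and $A_X(F)$ its log discrepancy.

\begin{proposition}\label{prop:A}
We have $-K_\Sigma\sim_\Q\frac4eH$. For a prime divisor $F$ over $\Sigma$, put
$$
z:=\ord_FZ\quad\text{and}\quad a:=A_B(F)-z .
$$
Then $z\geq0$, $a\geq0$, and $A_\Sigma(F)=\frac2ez+a$.
\end{proposition}

\begin{proof}
By \eqref{eq:classes}, $K_B+(1-\frac2e)Z\sim_\Q-\frac4eH$. As $Z$ is $\beta$-exceptional, this gives $K_\Sigma\sim_\Q-\frac4eH$ and $\beta^*K_\Sigma=K_B+(1-\frac2e)Z$. The formula for $A_\Sigma(F)$ follows. Since $B$ and $Z$ are smooth, $(B,Z)$ is log canonical (lc), so $a\geq0$.
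\end{proof}

\begin{proposition}\label{prop:closed}
Every nonempty closed $G$-invariant subset of $\nP^d$ contains $C$, and every such subset of $B$ contains $\Delta$.
\end{proposition}

\begin{proof}
Such a subset contains a point fixed by a Borel subgroup, together with its $G$-orbit. Since $\nP^d$ is the projectivization of an irreducible representation of $\operatorname{SL}(2,\C)$, it has only one fixed point, which lies on $C$. A fixed point of $B$ therefore lies on $Z=\nP^1\times\nP^1$, and hence on $\Delta$.
\end{proof}

\section{K-polystability}\label{sec:K}

For a prime divisor $F$ over a log terminal Fano variety $X$ of dimension $n$, set
$$
S_X(F):=\frac1{(-K_X)^n}\int_0^\infty\vol(-K_X-tF)\,dt .
$$
The only result on K-polystability that we need is the following.

\begin{theorem}[{\cite[Corollary 4.14]{Zhuang}}]\label{thm:Zhuang}
Suppose that a reductive group acts on $X$, and that $S_X(F)<A_X(F)$ for all invariant prime divisors $F$ over $X$. Then $X$ is K-polystable.
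\end{theorem}

Given a nonzero section $s\in H^0(B,mH)$, write $\dv(s)=jZ+D$ with $Z\not\subseteq\Supp D$, and define
$$
\nu(s):=(j,i),\quad\text{where } i:=\ord_\Delta(D|_Z).
$$
The first lemma bounds $\ord_F$ in terms of $\nu$, and the second counts sections in terms of $\nu$.

\begin{lemma}\label{lem:order}
Suppose that $\Delta\subseteq c_B(F)$, and let $z,a$ be as in Proposition \ref{prop:A}. If $\nu(s)=(j,i)$, then
$$
\ord_Fs\leq zj+ai .
$$
\end{lemma}

\begin{proof}
Let $c>0$ be a rational number with $ci<1$. Then $(Z,cD|_Z)$ is klt near the generic point of $\Delta$. By inversion of adjunction \cite[Theorem 5.50]{KM}, $(B,Z+cD)$ is lc near that point. As the point lies on $c_B(F)$, we get $c\cdot\ord_FD\leq a$. This holds for all such $c$, so $\ord_FD\leq ai$.
\end{proof}

Consider the triangle and the affine function
$$
P:=\{(x,y)\mid 0\leq x\leq\tfrac12,\ 0\leq y\leq ex\},\qquad\rho(x,y):=d-4x-2y .
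$$
The values of $\rho$ at the vertices are $d$, $e$ and $0$, so $\rho\geq0$ on $P$.

\begin{lemma}\label{lem:count}
For every subspace $V\subseteq H^0(B,mH)$, we have $\nu(V\setminus\{0\})\subseteq mP$ and
$$
\dim V\leq\sum_{(j,i)\in\nu(V\setminus\{0\})}(dm-4j-2i+1).
$$
\end{lemma}

\begin{proof}
Let $\nu(s)=(j,i)$. By \eqref{eq:classes}, $D\sim(m-2j)H+ejL$. Intersecting with a general fiber of $\pi$ gives $2j\leq m$. The divisor $D|_Z-i\Delta$ is effective of type
$$
\big(ej-i,\ ej-i+d(m-2j)\big),
$$
so $i\leq ej$. Its degree on $\Delta$ is $dm-4j-2i$. Now filter $V$ by the lexicographic order of $\nu$. Divide by the equation of $jZ$, restrict to $Z$, divide by the equation of $i\Delta$, and restrict to $\Delta$. This embeds the graded piece of index $(j,i)$ in $H^0(\nP^1,\sO(dm-4j-2i))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Let $F$ be a $G$-invariant prime divisor over $\Sigma$. By Proposition \ref{prop:closed}, $\Delta\subseteq c_B(F)$. For $t\geq0$, apply Lemma \ref{lem:count} to
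$$
V=\{s\in H^0(B,mH)\mid\ord_Fs\geq mt\}.
$$
By Lemma \ref{lem:order}, only points $(j,i)\in mP$ with $zj+ai\geq mt$ occur in the sum. Dividing by $m^3/6$ and letting $m\to\infty$, we get
$$
\vol(H-tF)\leq6\iint_{P\cap\{zx+ay\geq t\}}\rho\,dx\,dy .
$$
Integration over $t$ gives
$$
S_\Sigma(F)=\frac4{eH^3}\int_0^\infty\vol(H-tF)\,dt\leq\frac{48}{e^2(d-1)}\iint_P(zx+ay)\rho\,dx\,dy .
$$
The two moments are
\begin{align*}
\iint_Px\rho\,dx\,dy&=e\int_0^{1/2}x^2\big(d-(d+2)x\big)\,dx=\frac{e(5d-6)}{192},\\
\iint_Py\rho\,dx\,dy&=e^2\int_0^{1/2}x^2\Big(\frac d2-\frac{2(d+1)}3x\Big)dx=\frac{e^2(d-1)}{96}.
\end{align*}
Hence
$$
S_\Sigma(F)\leq\frac{5d-6}{8(d-1)}\cdot\frac2ez+\frac12a .
$$
Since $A_\Sigma(F)=\frac2ez+a$ and $\frac12<\frac{5d-6}{8(d-1)}<\frac58$, this proves \eqref{eq:star}. By Theorem \ref{thm:Zhuang}, $\Sigma$ is K-polystable. Every K-polystable Fano variety has a weak K\"ahler--Einstein metric \cite[Theorem 1.6]{LXZ}.
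\end{proof}

\begin{remark}
One has $6\iint_P\rho\,dx\,dy=H^3$. So for $V=H^0(B,mH)$, the cokernels of the embeddings in Lemma \ref{lem:count} have total dimension $o(m^3)$. For $F=Z$, the spaces $V$ in the proof above are steps of the lexicographic filtration, and $a=0$. The first inequality in \eqref{eq:star} is then an equality. Thus the minimum of $A_\Sigma/S_\Sigma$ over the $G$-invariant divisors is exactly $8(d-1)/(5d-6)$.
\end{remark}

\section{Anticanonical Polar Cylinders}\label{sec:cyl}

From now on, we use coordinates $x_0,\dots,x_d$ in which $C$ is the closure of the set of points $[1,t,\dots,t^d]$.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
The translations $t\mapsto t+b$ induce the linear action
$$
x_n\longmapsto\sum_{l=0}^n\binom nlb^{n-l}x_l
$$
of $\mathbf{G}_a$ on the affine cone over $\Sigma$. It fixes $x_0$ and sends $x_1/x_0$ to $x_1/x_0+b$. So it is effective, and on the affine variety $U:=\Sigma\setminus\{x_0=0\}$ it gives an isomorphism
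$$
\nA^1\times(U\cap\{x_1=0\})\xrightarrow{\ \sim\ }U .
$$
Finally, $U$ is the complement of the support of $\frac4e\dv(x_0)\sim_\Q-K_\Sigma$.
\end{proof}

\section{Higher Secant Varieties}\label{sec:higher}

This section proves Theorem \ref{thm:main3}. Fix $e\geq1$. For $r\geq1$, let $C_r$ be the rational normal curve of degree $d_r:=e+2r-2$, and let $X_r$ be its $(r-1)$-th secant variety. Thus $X_1=C_1$, and $\Sigma_k=X_{k+1}$ for $e=d-2k$. By \cite[Theorems 1.1, 1.2 and Proposition 5.11]{ENP}, $X_r$ is a projectively normal log terminal Fano variety of dimension $2r-1$ and degree $\binom{d_r-r+1}r$. Moreover,
\begin{equation}\label{eq:K}
-K_{X_r}\sim_\Q\frac{2r}eH .
\end{equation}
This is clear for $r=1$. For $r\geq2$ it follows, as in Proposition \ref{prop:A}, from the relations $Z\sim rH-eL$ and $K_B+Z\sim-2L$ on the secant bundle over $\nP^r$ \cite[Proposition 3.15]{ENP}.

\medskip

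The affine cone $Y_r$ over $X_r$ is the closure of the set of points with $x_n=\sum_{i=1}^rc_it_i^n$. We may thus view its graded coordinate ring $R^r$ as a ring of polynomials that are symmetric in the pairs $(c_i,t_i)$. Define
$$
W^r(m,\mu):=\{f\in R^r_m\mid\deg_{c_i}f\leq\mu\text{ for all }i\}.
$$
The condition bounds the degree of $f(v_1+\dots+v_r)$ under the scaling of one vector $v_i$ of the cone over $C_r$. Hence these linear systems are $G$-invariant.

\medskip

For $r\geq2$ and $d=d_r$, the congruence
$$
(1+x_1u+\dots+x_du^d)^{-1}\equiv1-tu-u^2(y_0+\dots+y_{d-2}u^{d-2})\pmod{u^{d+1}}
$$
defines new coordinates $t,y_0,\dots,y_{d-2}$ on the chart $x_0=1$. Part (1) of the next lemma is known; see Brogan \cite[Section 3]{Brogan}, and \cite{Bertram}, \cite[Theorem 3.2]{ENP2} for the corresponding description of tangent cones.

\begin{lemma}\label{lem:chart}
\textup{(1)} In this chart, $X_r=\nA^1\times Y_{r-1}$ and $C_r=\nA^1\times\{0\}$.

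\textup{(2)} Let $0\neq f\in W^r(m,\mu)$, and let $f_j\in\C[t]\otimes R^{r-1}_j$ be the nonzero part of $f|_{x_0=1}$ of lowest degree in $y$. Then $\ell:=m-j$ satisfies $0\leq\ell\leq\mu$, and
$$
f_j\in\C[t]_{\leq d\ell-2j}\otimes W^{r-1}(j,\ell).
$$
\end{lemma}

\begin{proof}
(1) By partial fractions, $Y_r$ is the closure of the set of truncated series $p(u)/q(u)$ with $\deg p<r$, $\deg q\leq r$ and $q(0)=1$. If $p(0)=1$, the equation $q=(1-tu)p-u^2p_1$ gives a bijection between such $q$ and the pairs $(t,p_1)$ with $\deg p_1<r-1$. Then $q/p=1-tu-u^2p_1/p$, which proves the first equality. The curve $C_r$ corresponds to the series $1/(1-tu)$.

(2) As $c_1\to\infty$, the inverse of $(\sum_ic_i)^{-1}\sum_ic_i/(1-t_iu)$ is
$$
1-t_1u-\frac1{c_1}\sum_{i\geq2}c_i\Big((t_i-t_1)u+\frac{(t_i-t_1)^2u^2}{1-t_iu}\Big)+O(c_1^{-2}).
$$
So $t=t_1+O(c_1^{-1})$ and $y_n=c_1^{-1}y_n'+O(c_1^{-2})$, where
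$$
y_n':=\sum_{i\geq2}c_i't_i^n,\qquad c_i':=c_i(t_i-t_1)^2 .
$$
The leading term of $f$ in $c_1$ is therefore $c_1^\ell f_j(t_1,y')$, and $0\leq\ell\leq\mu$. By symmetry, $f_j(t_1,y')$ has degree at most $\ell$ in each $c_i$. It has degree at most $d\ell$ in $t_1$, because $t_1$ enters $f$ only through $c_1t_1^n$ with $n\leq d$. Finally, $f_j$ is homogeneous of degree $j$ in the $c_i'$, so substituting $c_i'=c_i(t_i-t_1)^2$ raises its degree in $t_1$ by exactly $2j$.
\end{proof}

Filter $W^r(m,\mu)$ by the lexicographic order of
$$
\nu(f):=(j,\ord_{t=0}f_j).
$$
By Lemma \ref{lem:chart}, taking leading coefficients embeds the nonzero graded pieces in distinct members of the following \emph{derived list}. It has one copy of $W^{r-1}(m-\ell,\ell)$ for each pair of integers $(\ell,i)$ with $0\leq\ell\leq\min\{m,\mu\}$ and $0\leq i\leq d_r\ell-2(m-\ell)$.

Let $\Lambda^r(m,\mu)$ be the set of partitions $\mu\geq\lambda_1\geq\dots\geq\lambda_r\geq0$ of $m$, and put
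$$
n_i:=d_{r+1-i}\lambda_i-2(\lambda_{i+1}+\dots+\lambda_r)\geq e\lambda_i,\qquad w(\lambda):=\prod_{i=1}^r(n_i+1).
$$
The space $W^1(m,\mu)$ has dimension $em+1$ if $m\leq\mu$, and it is zero otherwise. So induction on $r$ gives
\begin{equation}\label{eq:dim}
\dim W^r(m,\mu)\leq\sum_{\lambda\in\Lambda^r(m,\mu)}w(\lambda).
\end{equation}
The numbers $n_i$ are those of the O'Hara--Zeilberger formula for Gaussian polynomials \cite{Zeilberger}. We need only the following asymptotic statement.

\begin{lemma}\label{lem:sharp}
The ratio of $\sum_{\lambda\in\Lambda^r(m,m)}w(\lambda)$ to $\dim R^r_m$ tends to $1$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Put $d=d_r$. By homogeneity, the sum is asymptotic to $vm^{2r-1}/(2r-1)!$, where
$$
v=\int_{\lambda_1\geq\dots\geq\lambda_r\geq0}n_1\cdots n_r\exp(-\lambda_1-\dots-\lambda_r)\,d\lambda .
$$
Put $\lambda_{r+1}=n_{r+1}=0$ and $g_s=\lambda_s-\lambda_{s+1}$. Then $\sum\lambda_s=\sum sg_s$ and $n_s=n_{s+1}+(d-2s+2)g_s$. Integrating in $g_1,\dots,g_r$ in turn, we get $v=\varphi_r(0)$, where $\varphi_0=1$ and
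$$
\varphi_s(n)=\int_0^\infty\tilde n\,\varphi_{s-1}(\tilde n)\exp(-sg)\,dg,\qquad\tilde n=n+(d-2s+2)g .
$$
By integration by parts, $\varphi_s$ is the unique polynomial with $s\varphi_s-(d-2s+2)\varphi_s'=n\varphi_{s-1}$. The solution of this recursion is
$$
\varphi_s(n)=\sum_{l=0}^s\binom{d-s+1}{l}\frac{n^{s-l}}{(s-l)!},
$$
as one checks using Pascal's rule and $l\binom Nl=(N-l+1)\binom N{l-1}$. Hence $v=\binom{d-r+1}r=\deg X_r$.
\end{proof}

Let $\sW$ be a finite list of spaces $W_\alpha=W^r(m_\alpha,\mu_\alpha)$, with repetitions allowed. A \emph{basis divisor} of $\sW$ is obtained by choosing a basis of every $W_\alpha$ and adding up the divisors of all the chosen elements. It is linearly equivalent to $(\deg\sW)H$, where $\deg\sW:=\sum m_\alpha\dim W_\alpha$.

A basis is \emph{compatible} with a filtration if each step is spanned by basis elements. Any two filtrations of a finite dimensional space have a common compatible basis \cite[Lemma 3.1]{AZ}. Bases compatible with the filtration by $\ord_F$ maximize $\ord_F$ among basis divisors. The next lemma adapts Zhuang's argument for optimal destabilizing centers \cite[Section 3]{Zhuang}.

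\begin{lemma}\label{lem:global}
Let $\varepsilon>0$ be rational with $\varepsilon\deg\sW<2r/e$. Suppose that $(X_r,\varepsilon D)$ is lc at the generic point of $C_r$ for every basis divisor $D$ of $\sW$. Then all these pairs are lc everywhere.
\end{lemma}

\begin{proof}
The basis divisors form a family of finite type, so their log canonical thresholds take finitely many values. Let $\delta$ be the least, and suppose that $\delta<\varepsilon$. Among the lc centers of all the pairs $(X_r,\delta D)$, choose one of least dimension. Write it as $V=c_{X_r}(F)$, with $A_{X_r}(F)=\delta\ord_FD$.

Given $g\in G$, choose a basis divisor $D'$ compatible with both $F$ and $gF$. Since the $W_\alpha$ are invariant, both $V$ and $gV$ are minimal lc centers of the lc pair $(X_r,\delta D')$. By \eqref{eq:K}, $-(K_{X_r}+\delta D')$ is ample. Therefore the ideal sheaf of any union of lc centers has no $H^1$ \cite[Theorem 8.1]{Fujino}, and $V\cup gV$ is connected. An intersection of lc centers is a union of lc centers \cite[Theorem 9.1]{Fujino}, so $V=gV$. Proposition \ref{prop:closed} now gives $C_r\subseteq V$. As $A_{X_r}(F)<\varepsilon\ord_FD$, this contradicts the hypothesis.
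\end{proof}

For $1\leq s\leq r$, define
$$
\tau_s(\sW):=\sum_\alpha\ \sum_{\lambda\in\Lambda^r(m_\alpha,\mu_\alpha)}w(\lambda)(\lambda_{r-s+1}+\dots+\lambda_r).
$$
Note that $\deg\sW\leq\tau_r(\sW)$ by \eqref{eq:dim}.

\begin{proposition}\label{prop:induction}
Let $\varepsilon>0$ be rational with $\varepsilon\tau_s(\sW)<2s/e$ for $1\leq s<r$. Then $(X_r,\varepsilon D)$ is lc at the generic point of $C_r$ for every basis divisor $D$ of $\sW$.
\end{proposition}

\begin{proof}
We use induction on $r$. The case $r=1$ is trivial, since $C_1=X_1$. For $r\geq2$, join the derived lists of all the $W_\alpha$ into one list $\sW'$. Separating $\lambda_1$ from the other parts shows that $\tau_s(\sW')=\tau_s(\sW)$ for $s<r$. In particular, $\varepsilon\deg\sW'<2(r-1)/e$.

Let $D'$ be any basis divisor of $\sW'$. By induction and Lemma \ref{lem:global}, $(X_{r-1},\varepsilon D')$ is lc. Moreover, $-(K_{X_{r-1}}+\varepsilon D')$ is $\Q$-linearly equivalent to a positive multiple of $H$. Hence the affine cone over this pair is lc \cite[Lemma 3.1]{Kollar}.

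Now let $F$ be a prime divisor over $X_r$ whose center contains $C_r$. We must show that $\varepsilon\ord_FD\leq A_{X_r}(F)$. For this we may assume that the bases defining $D$ are compatible with both $\ord_F$ and $\nu$. It is then enough to find one point of $C_r$ at which $(X_r,\varepsilon D)$ is lc.

Let $\Phi(t,y)$ be the product of the basis elements in the chart $\nA^1\times Y_{r-1}$. Write its part of lowest degree in $y$, say of degree $J$, as $t^Mh(t,y)$ with $h(0,y)\neq0$. Then $h(0,y)$ is the product of the leading coefficients of the basis elements. By compatibility with $\nu$, these coefficients extend to bases of the members of $\sW'$. So $h(0,y)$ divides the equation of some $D'$, and $(Y_{r-1},\varepsilon\dv h(0,y))$ is lc.

We apply inversion of adjunction \cite{Kawakita} twice, in the following form. Let $\psi$ be a regular function on $\nA^1\times Y$ with $\psi(0,\cdot)\neq0$. If $(Y,\varepsilon\dv\psi(0,\cdot))$ is lc at a point $p$, then $(\nA^1\times Y,\varepsilon\dv\psi)$ is lc near $(0,p)$.

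First take $\psi=h$. It follows that $(\nA^1\times Y_{r-1},\varepsilon\dv(t^Mh))$ is lc at $(t_0,0)$ for some $t_0\neq0$. Next take $\psi(b,t,y)=b^{-J}\Phi(t,by)$, which equals $t^Mh$ at $b=0$. The resulting pair is lc at $(b_0,t_0,0)$ for some $b_0\neq0$. Over $b\neq0$, rescaling $y$ identifies this pair with the product of $\C^*$ and $(\nA^1\times Y_{r-1},\varepsilon\dv\Phi)$. Hence $(X_r,\varepsilon D)$ is lc at $(t_0,0)\in C_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
Put $r=k+1$ and $e=d-2k$. Let $\sW_m$ consist of the single space $W^r(m,m)=R^r_m=H^0(X_r,mH)$. Give the point $\lambda/m$ the weight $w(\lambda)/\dim R^r_m$. By Lemma \ref{lem:sharp}, these measures converge to the probability measure with density proportional to $n_1\cdots n_r$ on the simplex
$$
\lambda_1\geq\dots\geq\lambda_r\geq0,\qquad\lambda_1+\dots+\lambda_r=1 .
$$
For $1\leq s<r$, the sum of the last $s$ coordinates is less than $s/r$ except at one point of the simplex. Thus
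$$
\lim_{m\to\infty}\frac{\tau_s(\sW_m)}{m\dim R^r_m}<\frac sr .
$$
Put $\varepsilon_m:=2r/(em\dim R^r_m)$. Then there is a rational number $\theta>1$ such that Proposition \ref{prop:induction} applies to $\sW_m$ and $\varepsilon=\theta\varepsilon_m$ for all large $m$.

Let $F$ be a $G$-invariant prime divisor over $X_r$. Its center contains $C_r$ by Proposition \ref{prop:closed}. So $\theta\varepsilon_m\ord_FD\leq A_{X_r}(F)$ for every basis divisor $D$ of $\sW_m$ when $m$ is large. By \eqref{eq:K} and \cite[Section 3]{BJ}, $\max_D\varepsilon_m\ord_FD$ converges to $S_{X_r}(F)$. Therefore $\theta S_{X_r}(F)\leq A_{X_r}(F)$, and $\Sigma_k=X_r$ is K-polystable by Theorem \ref{thm:Zhuang}.

The cylinder is obtained exactly as in Section \ref{sec:cyl}, from the divisor $\frac{2r}e\dv(x_0)\sim_\Q-K_{\Sigma_k}$.
\end{proof}

\end{document}
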